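# Volume Preserving Integrable Hierarchies of Arbitrary Genus and Their Finite Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study volume preserving hierarchies built on a Nambu–Poisson bracket of any order $n\ge3$, with a spectral curve of any genus that moves with the times. We show that such a hierarchy is equivalent to finitely many first order equations for finitely many functions. These equations only restrict the tangent spaces of a submanifold, one point at a time. The Lax equations, the closed $n$-form and the volume condition all follow from them. For $n=3$ they are equations for the Hessian of one function. We give the twistor construction of their solutions and count the free Taylor coefficients in every order.

## 1 Introduction

This article concerns integrable hierarchies whose Lax vector fields preserve a volume form. Guha [1] introduced such a hierarchy for three Laurent series $L,M,N$ in a spectral parameter. His main theorem identifies its Lax equations, together with the condition $\{L,M,N\}=1$, with an exterior equation
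$$\Omega^{(3)}=dL\wedge dM\wedge dN .$$
He also outlined an associated Riemann–Hilbert problem.

The bracket here is the Jacobian of Nambu [2], whose invariant theory is due to Takhtajan [3]. The model for the construction is the dispersionless KP theory of Takasaki and Takebe [4]. A three-form equation had appeared in Takasaki's work on deformations of self-dual gravity [5]. Bogdanov, Dryuma and Manakov [6] later proved the equivalence of the Lax and exterior forms for the Dunajski hierarchy. Bogdanov [7] and Bogdanov and Konopelchenko [8] extended it to every dimension. In all these works the spectral parameter lies on the Riemann sphere. For $n=2$, moving curves of higher genus occur in Krichever's Whitham hierarchy [9], whose twistor space was studied by Mo [10].

We allow any order $n\ge3$, any genus and any number of punctures. Our main result, Theorem 3.1, is that the exterior equation need not be imposed. Keep finitely many coefficients of the Lax functions and regard them as the coordinates of a submanifold. Suppose that each tangent space consists of the jets of sections of a sufficiently positive bundle on some curve. Then the whole hierarchy follows, although no equation has been assumed for the motion of the curve or of the bundle. Theorem 4.1 proves the converse, and Theorem 4.2 gives the exact size of the solution space.

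The closest precedents known to us are the theorems of Panasyuk [11] and Bouetou and Dufour [12], which answer a question of Zakharevich. They show that a Veronese curve of distributions is integrable if sufficiently many of its members are. The general heavenly equation rests on a similar idea (see [13]). There the curve is rational and the marked points are constant, so the Frobenius condition is a polynomial identity. Here the curve, the points and the bundle are all unknown, and the derivative terms in the spectral parameter have to be constructed. We replace polynomial interpolation by a vanishing theorem. We also use Gindikin's bundles of forms [14] and the twistor methods of Penrose, Kodaira and Merkulov [15, 16, 17].

Section 2 introduces spectral data and proves the vanishing theorem. Section 3 defines the hierarchy and proves the main theorem. Section 4 contains the twistor construction, the count of solutions and examples.

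### Notations

1. $n=r+1\ge3$: order of the Nambu–Poisson bracket.
2. $C$, $g$, $K$: spectral curve, its genus and its canonical bundle.
3. $D=\sum_a m_aP_a$: divisor of punctures, with fixed $m_a\ge1$ and degree $k$.
4. $E$: vector bundle of rank $r$ on $C$.
5. $\mathbb V=\bigoplus_a\big(\mathbb C[z_a]/(z_a^{m_a})\big)^r$: space of jets along $D$.
6. $T$: space of times; $\mathcal C\to T$: family of curves; $\mathcal T$: twistor space.
7. $dy=dy^1\wedge\dots\wedge dy^r$.

Everything is holomorphic and local in $T$. We drop the index $a$ when working at one puncture.

## 2 Nambu–Poisson brackets and spectral data

An $n$-form $\omega\not\equiv0$ on a connected $n$-manifold defines the Nambu–Poisson bracket
$$\{f_0,\dots,f_r\}=df_0\wedge\dots\wedge df_r/\omega ,$$
with poles where $\omega$ vanishes. An $r$-form $\beta$ defines a vector field $V$ by $Vf=\beta\wedge df/\omega$. For $\beta=dB_1\wedge\dots\wedge dB_r$ this is the Hamiltonian field $\{B_1,\dots,B_r,\cdot\,\}$.

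### 2.1 Spectral data

The slope of a bundle on $C$ is its degree divided by its rank. Let $\mu^+(F)$ be the largest slope of a subbundle of $F$, and $\mu^-(F)$ the smallest slope of a quotient bundle. We use the following standard facts [18].

- $\mu^+(F^*)=-\mu^-(F)$ and $\mu^+(F\otimes F')=\mu^+(F)+\mu^+(F')$.
- $H^0(F)=0$ if $\mu^+(F)<0$, and $H^1(F)=0$ if $\mu^-(F)>2g-2$.
- A lower bound on $\mu^-$ is an open condition in families.

**Definition 2.1.** A *spectral datum* $\delta$ consists of:

- a compact connected Riemann surface $C$ of genus $g$ with distinct points $P_a$;
- a bundle $E$ of rank $r$ with an isomorphism $\det E\cong K(D)$;
- at each $P_a$, a local coordinate $z_a$ centred there and a frame of $E$, both taken modulo $z_a^{m_a}$, such that the determinant of the frame is $z_a^{-m_a}dz_a$ up to a holomorphic term.

The datum is *positive* if $\mu^-(E)>6g+2$.

Let $\delta$ be positive. Since $r\ge2$, we have $\mu^+(E)+\mu^-(E)\le\deg E=k+2g-2$. Hence
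$$0<\mu^+(E)<k-4g-4,\qquad H^1(E(-G))=0\quad\text{if }\deg G\le4g+4. \tag{2.1}$$
In particular there is an exact sequence
$$0\to H^0(E)\to\mathbb V\to H^1(E(-D))\to0. \tag{2.2}$$
We denote the image of $H^0(E)$ by $W=W(\delta)\subset\mathbb V$. Its dimension is $k+(2-r)(g-1)$.

For $j=1,2$, let $R_j\subset W\times C$ be the subbundle with fibre $H^0(E(-jQ))$ at $Q$. By (2.1), taking the derivative of a section at its zero gives an exact sequence
$$0\to R_2\to R_1\xrightarrow{\ \sigma\ }E\otimes K\to0. \tag{2.3}$$
Slope estimates for kernel bundles of this kind are familiar from the study of syzygies [19]. We prove the one we need.

**Lemma 2.1.** *Let $\delta$ be positive. Let $F$ be a tensor product of at most one factor $E$, at most two factors taken from $R_2^*$ and $K^{-1}$, and any number of factors $E^*$. Then $\mu^+(F(-D))<0$, and so $H^0(F(-D))=0$.*

*Proof.* By (2.1) it suffices to show that $\mu^+(R_2^*)\le2g+2$.

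Fix $Q\in C$. Choose disjoint effective divisors $G_1,G_2$ of degree $g$, not containing $Q$, with $h^0(G_i)=1$. By Riemann–Roch there are meromorphic functions $f_i$ whose polar divisors satisfy $Q\le\Gamma_i\le Q+G_i$. For $s\in H^0(E(-2\Gamma_i))$ consider
$$x\longmapsto\big(1-f_i/f_i(x)\big)^2s\in H^0(E).$$
This is a meromorphic section of $R_2$. It has at most $2g+2$ poles, and its value at $x=Q$ is $s$.

The sequence
$$0\to E(2Q-2\Gamma_1-2\Gamma_2)\to E(-2\Gamma_1)\oplus E(-2\Gamma_2)\to E(-2Q)\to0$$
is exact, and its first term has no $H^1$ by (2.1). So these values span the fibre of $R_2$ at $Q$. Therefore $R_2^*$ is a subsheaf of a direct sum of line bundles of degree at most $2g+2$. ∎

### 2.2 Recovery of the curve

Let $y$ denote linear fibre coordinates on $E$. Consider vector fields on the total space of $E$ of the form
$$\xi=b^0(z,y)\,\partial_z+b(z,y)\cdot\partial_y ,$$
where $b^0$ and $b$ are homogeneous polynomials in $y$ of degrees $j-1$ and $j$. They are the sections of a bundle $\mathcal A_j$ on $C$. We have $\mathcal A_0=E$ and, for $j\ge1$,
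$$0\to S^jE^*\otimes E\to\mathcal A_j\to S^{j-1}E^*\otimes K^{-1}\to0. \tag{2.4}$$
The component of $\xi$ normal to the graph of $s\in W$ is
$$\xi[s]=b(z,s)-b^0(z,s)\,\partial_zs .$$
By (2.2), this operation induces a linear map
$$c_j:H^1(\mathcal A_j(-D))\to S^jW^*\otimes\mathbb V/W .$$

**Lemma 2.2.** *For a positive datum and $j\ge1$, we have $H^0(\mathcal A_j(-D))=0$, and $c_j$ is injective.*

*Proof.* The first claim follows from (2.4) and Lemma 2.1.

The commutator with $s\cdot\partial_y$ defines a bundle map $\mathcal A_j\to W^*\otimes\mathcal A_{j-1}$. Applying it $j$ times gives $j!\,\xi[s]$. So it suffices to show that each such map is injective on fibres, and that its cokernel, twisted by $-D$, has no sections.

The map takes values in $J^*\otimes\mathcal A_{j-1}$, where $J=W/R_2$ is the bundle of 1-jets of $E$. The quotient of $W^*\otimes\mathcal A_{j-1}$ by this subbundle is $R_2^*\otimes\mathcal A_{j-1}$, to which Lemma 2.1 applies.

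Now filter $\mathcal A_j$ and $J^*\otimes\mathcal A_{j-1}$ by the number of factors $K^{-1}$. On the graded pieces the map is
$$b\mapsto\partial_yb,\qquad b^0\mapsto(\partial_yb^0,\,-b^0\,\mathrm{id}).$$
These maps are injective and $GL_r$-equivariant, so they split. The remaining cokernel is therefore filtered by direct summands of bundles covered by Lemma 2.1. ∎

**Proposition 2.1.** *Near a positive datum, the map $\delta\mapsto W(\delta)$ embeds the space of spectral data into the Grassmannian of $\mathbb V$.*

*Proof.* First forget the condition on $\det E$. The sheaf of infinitesimal automorphisms of the remaining data is $\mathcal A_1(-D)$. Its $H^0$ and $H^2$ vanish, so the local moduli space is smooth, with tangent space $H^1(\mathcal A_1(-D))$.

Regluing by a cocycle $\xi$ changes the jets of a section $s$ by the class of $\xi[s]$, up to sign. The differential of our map is thus $\pm c_1$, which is injective.

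The isomorphism $\det E\cong K(D)$ is unique when it exists, because its polar part is prescribed. So the spectral data form an analytic subset of this moduli space. ∎

## 3 Volume preserving hierarchies of arbitrary genus

Let $\pi:\mathcal C\to T$ be a family of compact Riemann surfaces of genus $g$ over a small polydisc, with disjoint sections $P_a$. Let $C$ be the central fibre. Write $\mathcal C^\circ$ and $C^\circ$ for the complements of the punctures.

Take coordinates $\mathbf t=(x_1,\dots,x_r,t_1,t_2,\dots)$ on $T$. The *phase spaces* are the $n$-dimensional submanifolds $t=\mathrm{const}$ of $\mathcal C^\circ$. Since $\mathcal C^\circ$ is Stein, we may lift each $\partial/\partial t_j$ to a vector field $\partial_j$ on it.

Let $\omega\not\equiv0$ and $\beta_j$ be holomorphic forms of degrees $n$ and $r$ along the phase spaces, and let $V_j$ be the field of $\beta_j$. We require all contractions $\iota_{V_{j_1}}\cdots\iota_{V_{j_p}}\omega$ to be holomorphic on $\mathcal C^\circ$. This is automatic where $\omega\ne0$. At the zeros of $\omega$ it plays the role of the constraints at Tyurin points in [20].

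**Definition 3.1.** The *volume preserving hierarchy* is the system
$$\partial_j\Psi_a=V_j\Psi_a,\qquad\{z_a,y_a^1,\dots,y_a^r\}=z_a^{m_a}. \tag{3.1}$$
Here $\Psi_a=(z_a,y_a^1,\dots,y_a^r)$ is holomorphic near $P_a$, and $z_a$ is a fibre coordinate vanishing on $P_a$. The family $\mathcal C$ and the forms $\omega,\beta_j$ are among the unknowns.

For comparison, take $g=0$, one puncture $\lambda=\infty$, and $m=2+\ell r$. Put $L=1/z$ and $M^i=L^\ell y^i$. Then
$$z^{-m}dz\wedge dy=-dL\wedge dM^1\wedge\dots\wedge dM^r .$$
For $r=2$, $\omega=\pm d\lambda\wedge dp\wedge dq$ and $\beta_j=\pm dB_{1j}\wedge dB_{2j}$, the equations (3.1) are those of [1], for series meromorphic at infinity. If instead the times are the coefficients of the polynomial parts of the $M^i$ in $L$, we obtain the volume preserving hierarchies of [6, 7]. Two punctures give the setting of [5].

The next proposition extends the equivalence theorems of those papers by the same method.

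**Proposition 3.1.** *Functions $\Psi_a$ solve (3.1), for some $\omega$ and $\beta_j$, if and only if there is a holomorphic $n$-form $\Omega$ on $\mathcal C^\circ$, not identically zero along the phase spaces, such that*
$$\Omega=z_a^{-m_a}dz_a\wedge dy_a\qquad\text{near every }P_a. \tag{3.2}$$
*In that case $\Omega$ is closed and decomposable, and $[\partial_i-V_i,\partial_j-V_j]=0$.*

*Proof.* Assume (3.1). Let $\Omega$ be the form that restricts to $\omega$ on the phase spaces and is annihilated by all $\partial_j-V_j$. Its components are the contractions above, so it is holomorphic. The right side of (3.2) has the same two defining properties, which proves (3.2).

Conversely, (3.2) and analytic continuation show that $\Omega$ is closed and decomposable. Let $\omega$ be its restriction to the phase spaces. Where $\omega\ne0$, the kernel of $\Omega$ has a unique basis $\partial_j-V_j$ with $V_j$ tangent to the phase spaces. The contractions of $\omega$ with the $V_j$ are components of $\Omega$, hence holomorphic. The $\Psi_a$ are constant along the kernel, which gives (3.1). Finally, each commutator lies in the kernel and is tangent to the phase spaces, so it vanishes. ∎

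We call a solution *regular* if $\iota_v\Omega\ne0$ for every nonzero vector $v$ tangent to $C^\circ$. The solutions of [1] and [6] just described are regular, since there $\omega$ has no zeros.

**Definition 3.2.** Fix a positive spectral datum. The *reduced system* for a germ of submanifold $T\subset\mathbb V$ is the condition
$$T_{\mathbf t}T=W(\delta(\mathbf t))\quad\text{for each }\mathbf t\in T, \tag{3.3}$$
for some datum $\delta(\mathbf t)$ close to the fixed one.

Write $T$ as a graph. By Proposition 2.1, (3.3) is a finite system of equations on the first derivatives of the graph functions, and $\delta(\mathbf t)$ is a holomorphic function of those derivatives. The system contains no spectral parameter.

A solution of (3.3) carries a family of curves $\pi:\mathcal C\to T$ and a bundle $E$ on $\mathcal C$. The inclusion $T\subset\mathbb V$ gives polynomials $w_a(\mathbf t,z_a)$ with values in $\mathbb C^r$. There is also an $E$-valued 1-form $\theta$ on $\mathcal C$: for a vector $X$ at $Q$, $\theta(X)$ is the value at $Q$ of the section of $E$ with jet $\pi_*X$. This is the analogue of Gindikin's bundle of forms. Its determinant $\det\theta$ is an $r$-form with values in $K(D)$.

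**Theorem 3.1.** *Let $T$ solve the reduced system. Then the hierarchy has a regular solution on $\mathcal C$ such that, modulo $z_a^{m_a}$, the function $z_a$ is the given coordinate and $y_a=w_a$. The form $\Omega$ satisfies*
$$\iota_v\Omega=\langle\det\theta,v\rangle\quad\text{for vertical vectors }v, \tag{3.4}$$
*and it is the only closed decomposable form on $\mathcal C^\circ$ that does so.*

*Proof.* Take a local fibre coordinate $z$ and a local frame of $E$. Write $d_T$ for the differential at fixed $z$, and put $\theta'=\partial_z\theta$. Then
$$d\theta=dz\wedge\theta'+d_T\theta .$$
Near a puncture, choose the frame with determinant exactly $z^{-m}dz$. There (3.3) gives
$$\theta=d_Tw+z^m\eta,\qquad d_T\theta=z^md_T\eta, \tag{3.5}$$
with $\eta$ holomorphic.

*Step 1: construction of the Lax distribution.* The distribution $\mathcal H=\ker\theta$ contains the vertical line bundle $K^{-1}$, and the quotient is $R_1$. On $R_1$ the form $\theta'\otimes dz$ is the map $\sigma$ of (2.3). The restriction of $d\theta$ to $\mathcal H$ is an $E$-valued 2-form independent of the frame.

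We seek a complement $\mathcal D$ to the vertical bundle in $\mathcal H$ on which $d\theta$ vanishes. Locally a complement has the equation $dz=\alpha$ with $\alpha\in R_1^*$. Our condition becomes
$$\alpha\wedge\theta'+d_T\theta=0\quad\text{on }R_1. \tag{3.6}$$
The map
$$R_1^*\otimes K^{-1}\to\Lambda^2R_1^*\otimes E,\qquad\alpha\mapsto\alpha\wedge\sigma,$$
is injective on fibres, because $\sigma$ has rank $r\ge2$. Let $\mathcal Q$ be its cokernel. A change of complement changes $d_T\theta|_{R_1}$ by an element of the image. So the class $\tau$ of $d_T\theta|_{R_1}$ is a global section of $\mathcal Q$. By (3.5), it is a section of $\mathcal Q(-D)$.

Filter $R_1^*$ and $\Lambda^2R_1^*$ by means of (2.3). On graded pieces the map above consists of
$$E^*\otimes K^{-2}\to\Lambda^2E^*\otimes E\otimes K^{-2},\qquad\alpha\mapsto\alpha\wedge\mathrm{id},$$
$$R_2^*\otimes K^{-1}\to R_2^*\otimes E^*\otimes E\otimes K^{-1},\qquad\alpha\mapsto\alpha\otimes\mathrm{id}.$$
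Both are split by taking traces, which multiplies $\alpha$ by $\pm(r-1)$ and $r$ respectively. Hence $\mathcal Q$ has a filtration whose quotients are direct summands of
$$\Lambda^2E^*\otimes E\otimes K^{-2},\qquad R_2^*\otimes E^*\otimes E\otimes K^{-1},\qquad\Lambda^2R_2^*\otimes E .$$
By Lemma 2.1, $\mathcal Q(-D)$ has no sections on any fibre, so $\tau=0$.

Thus (3.6) has a unique holomorphic solution, and the local solutions define a global distribution $\mathcal D$. Extend $\alpha$ locally to a 1-form without $dz$, and put $\phi=dz-\alpha$. Then $\mathcal D=\{\phi=\theta=0\}$. By (3.5) and (3.6), near a puncture we may take
$$\alpha=z^m\tilde\alpha \tag{3.7}$$
with $\tilde\alpha$ holomorphic.

*Step 2: integrability.* By (3.6) there are 1-forms $\gamma^i_j$ such that
$$d\theta^i=\phi\wedge\theta'^i+\sum_j\gamma^i_j\wedge\theta^j .$$
Differentiate this and restrict to $\mathcal D$. With $\chi=d\phi|_{\mathcal D}$ we obtain
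$$\chi\wedge\theta'^i=0,\qquad i=1,\dots,r .$$
The forms $\theta'^i$ are independent on $\mathcal D$. If $r\ge3$, this forces $\chi=0$.

If $r=2$, then $\chi$ is a multiple of $\theta'^1\wedge\theta'^2$. Up to sign, $\chi\otimes\partial_z$ is the commutator map $\Lambda^2\mathcal D\to\mathcal H/\mathcal D$. It is therefore a global section of
$$\det(E\otimes K)^*\otimes K^{-1}=K^{-4}(-D).$$
By (3.7), both $dz|_{\mathcal D}$ and $\chi$ are divisible by $z^m$. So we have a section of the square of $K^{-2}(-D)$, which has negative degree by Lemma 2.1. Again $\chi=0$.

In both cases $\mathcal D$ is a foliation of codimension $n$.

*Step 3: the volume form.* Let $h\,dz$ be the determinant of the local frame, and put
$$\Omega=h\,\phi\wedge\theta^1\wedge\dots\wedge\theta^r .$$
This is the unique form that is annihilated by $\mathcal D$ and satisfies (3.4). So it is globally defined, and it is holomorphic and nowhere zero on $\mathcal C^\circ$. By Step 2, $d\Omega=\kappa\wedge\Omega$ for a unique section $\kappa$ of $\mathcal D^*\cong R_1^*$ over $\mathcal C^\circ$.

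Near a puncture, (3.5) and (3.7) give $\theta\equiv dw+z^m\tilde\eta$ modulo $\phi$, with $\tilde\eta$ holomorphic. Therefore
$$\Omega=z^{-m}dz\wedge dw^1\wedge\dots\wedge dw^r+\text{holomorphic terms}. \tag{3.8}$$
Thus $d\Omega$ is holomorphic there, while $z^m\Omega$ is holomorphic and nowhere zero. It follows that $\kappa$ is a section of $R_1^*(-D)$. By (2.3) and Lemma 2.1, $\kappa=0$. So $\Omega$ is closed.

*Step 4: the Lax functions.* Take a transversal $S$ to $\mathcal D$ through a puncture of $C$. By (3.8), $(z,w)$ are coordinates on $S$, and
$$\Omega|_S=z^{-m}(1+z^mu)\,dz\wedge dw^1\wedge\dots\wedge dw^r$$
with $u$ holomorphic. On $S$ put
$$Z=z,\qquad y^1=w^1+z^m\!\int u\,dw^1,\qquad y^i=w^i\quad(i>1).$$
Extend these functions so that they are constant on the leaves. Since $\Omega$ is closed with kernel $\mathcal D$, we get $\Omega=Z^{-m}dZ\wedge dy$.

By (3.5) and (3.7), the derivatives of $z$ and $w$ along $\mathcal D$ are divisible by $z^m$. In particular, along a path in a leaf $z$ satisfies a homogeneous linear differential equation. So $z/Z$ is a unit. Integrating the same derivatives from $S$ now shows that $z-Z$ and $w-y$ are divisible by $Z^m$.

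Renaming $Z$ as $z$, we have (3.2). Regularity follows from (3.4). After a linear change of coordinates on $T$, Proposition 3.1 gives (3.1).

*Step 5: uniqueness.* The kernel of a closed decomposable form satisfying (3.4) is an integrable complement to the vertical bundle in $\mathcal H$. So it solves (3.6) and equals $\mathcal D$. Together with (3.4), this determines the form. ∎

**Remark 3.1.** The theorem is special to $n\ge3$. For $r=1$ we have $E=K(D)$, and $W$ is the hyperplane of jets with zero total residue, whatever the curve may be.

The reduced system also has a potential. Applying the residue theorem to $\det\theta$ gives
$$\sum_a\operatorname{res}_{z_a=0}\,z_a^{-m_a}\big(d_Tw_a^1\wedge\dots\wedge d_Tw_a^r\big)\,dz_a=0\quad\text{on }T.$$
For $r=2$ the left side is a symplectic form on $\mathbb V$, and $\dim T=k=\frac12\dim\mathbb V$. So $T$ is Lagrangian, as is known for families of curves in log Calabi–Yau threefolds (see [21]). In suitable linear coordinates, $T$ is the graph of $dF$ for a function $F$ of $k$ variables. Then (3.3) is a finite system on the Hessian of $F$.

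## 4 Twistor spaces, the Riemann–Hilbert problem and applications

### 4.1 Twistor description

**Definition 4.1.** A *twistor space* is a germ of an $n$-manifold $\mathcal T$ along a compact curve $C$, with a meromorphic $n$-form. Near each $P_a\in C$ there are coordinates $(z_a,y_a)$ in which $C$ is a graph over $z_a$, $z_a(P_a)=0$, and the form is $z_a^{-m_a}dz_a\wedge dy_a$. Elsewhere the form is holomorphic and nonzero. These coordinates, taken modulo $z_a^{m_a}$, are part of the structure.

By adjunction, the normal bundle $E$ of $C$ with the frames $\partial/\partial y_a^i$ defines a spectral datum. We call $\mathcal T$ positive if this datum is positive.

The substitution
$$(z_a,y_a,m_a)\longmapsto(z_a,\,z_ay_a,\,m_a+r) \tag{4.1}$$
leaves $\Omega$ unchanged, so it takes solutions of the hierarchy to solutions. In the notation of Section 3 it raises $\ell$ by one, which makes room for $r$ more times.

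**Theorem 4.1.**

(a) *Every regular solution of the hierarchy is the pull-back of the form and coordinates of a unique twistor space, under a map $\mathcal C\to\mathcal T$ that embeds the fibres.*

(b) *Solutions of the reduced system correspond bijectively to positive twistor spaces.*

(c) *After finitely many substitutions (4.1), every regular solution of the hierarchy is the pull-back, under a map of the spaces of times, of a solution given by Theorem 3.1.*

*Proof.* (a) Near $C^\circ$, the kernel of $\Omega$ is a foliation of codimension $n$ that is nowhere tangent to $C^\circ$. Choose a smooth transversal containing $C^\circ$, and retract a neighbourhood onto it along the leaves. The transversal inherits a complex structure for which the retraction is a holomorphic submersion, and $\Omega$ descends to it.

By (3.2), $\Psi_a$ descends to coordinates near an annulus around $P_a$. Along this annulus, attach a neighbourhood in $\mathbb C^n$ of the graph of $y_a$ over a disc of $C$. This gives $\mathcal T$. After shrinking $T$, the retraction and the $\Psi_a$ define the required map.

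Any other such map is a submersion near $C^\circ$ with the same kernel, and equals $\Psi_a$ near $P_a$. This proves uniqueness.

(b) We use Kodaira's theorem [16]. It states that if $H^1(C,E)=0$, then the curves near $C$ form a maximal family with a smooth base, whose tangent spaces are the spaces of sections of the normal bundles.

Let $\mathcal T$ be positive. Send each curve to the Taylor polynomials $w_a$ of its graphs, of degree less than $m_a$. The differential of this map is the injection in (2.2), so its image solves (3.3). The pulled back $n$-form is closed and decomposable, and satisfies (3.4). It is therefore the form of Theorem 3.1, and (a) recovers $\mathcal T$.

Conversely, start from a solution $T$ of (3.3), and apply Theorem 3.1 and (a). The map $\mathcal C\to\mathcal T$ is a submersion with kernel $\mathcal D$. So $\theta$ identifies the normal bundles with $E$, and the tangent spaces of $T$ with $H^0(E)$. Hence $T$ is the base of the Kodaira family.

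(c) The substitution (4.1) changes only the chart attached at $P_a$. It replaces the normal bundle $E$ by $E(P_a)$, and so raises $\mu^-(E)$ by one. After finitely many steps the twistor space is positive. The given family of curves is then induced from the Kodaira family, by maximality. ∎

Thus a solution of the finite system extends to arbitrarily many higher times. One chooses the $\Psi_a$, applies (4.1) repeatedly, and passes to the Kodaira family.

### 4.2 The Riemann–Hilbert problem and the number of solutions

Subtract a function of $z_a$ from $y_a$ so that $C$ is given by $y_a=0$. This only translates $T$ in $\mathbb V$.

The open surface $C^\circ$ has a holomorphic immersion $\lambda$ into $\mathbb C$ [22], and a holomorphic tubular neighbourhood in $\mathcal T$ [23]. Trivialise $E$ over $C^\circ$ with determinant $d\lambda$, and let $\hat y$ be the resulting fibre coordinates. The $n$-form is $\varrho\,d\lambda\wedge d\hat y$, with $\varrho=1$ on $C^\circ$. Replacing $\hat y^1$ by $\int_0^{\hat y^1}\varrho\,d\hat y^1$ makes $\varrho=1$ everywhere. So $\mathcal T$ is described by transition maps
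$$(\lambda,\hat y)=f_a(z_a,y_a),\qquad\det\frac{\partial f_a}{\partial(z_a,y_a)}=z_a^{-m_a}. \tag{4.2}$$
Finding the curves of $\mathcal T$ means solving the Riemann–Hilbert problem (4.2). This is the problem of [1, 5, 6], now on a curve whose complex structure is also unknown.

The reduced system is heavily overdetermined. The next theorem shows how many solutions it nevertheless has.

**Theorem 4.2.** *Fix a positive datum $\delta$.*

(a) *Let $T$ be a solution of the reduced system with datum $\delta$ at its centre, and let $j\ge2$. The $j$-jets of solutions having the same $(j-1)$-jet as $T$ form an affine space of dimension*
$$h_j=\binom{j+r-1}{r-1}\Big((j-1)(k+2g-2)+r(k+g-1)\Big)+(2g-2)\binom{j+r-2}{r-1}.$$

(b) *There is a solution with datum $\delta$ whose Kodaira–Spencer map onto $H^1(C,K^{-1})$ is surjective. Thus all moduli of the spectral curve vary.*

Since $h_j\sim r(k+2g-2)\,j^r/r!$, the general solution has as many free Taylor coefficients, to leading order, as $r(k+2g-2)$ functions of $n$ variables.

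*Proof.* (a) The isomorphism $\det E\cong K(D)$ makes the total space of $E$ a twistor space. Let $\mathfrak g_j\subset\mathcal A_j(-D)$ be the sheaf of fields that preserve its $n$-form. The divergence maps $\mathcal A_j(-D)$ to $S^{j-1}E^*(-D)$, and has the right inverse
$$u\mapsto\frac{u}{j-1+r}\;y\cdot\partial_y .$$
So $\mathcal A_j(-D)\cong\mathfrak g_j\oplus S^{j-1}E^*(-D)$ as sheaves of vector spaces. We may therefore compute $H^1(\mathfrak g_j)$ with the cover consisting of $C^\circ$ and discs around the punctures. Riemann–Roch, (2.4) and Lemma 2.2 give $\dim H^1(\mathfrak g_j)=h_j$.

Let $T$ and $\tilde T$ be solutions with the same centre and datum. Use the same $\lambda$ and the same trivialisation for both. By changes that are trivial modulo $z_a^{m_a}$, arrange that the coordinates $z_a$ and the frames also agree exactly along $C$. Then $\tilde f_a=f_a\circ\psi_a$, where $\psi_a$ preserves the volume and induces the identity on $C$ and on $E$.

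Say that $\psi$ has *order* $i\ge2$ if it changes $z$ by $O(y^{i-1})$ and $y$ by $O(y^i)$. Its leading terms then form a cocycle $\xi$ of $\mathfrak g_i$. We claim that $T$ and $\tilde T$ have the same $(i-1)$-jet, and that their terms of degree $i$ differ by $\pm c_i[\xi]$.

To see this, fix a complement to $W$ in $\mathbb V$, and parametrise the curves by the component $s\in W$ of $w$. In each chart a curve is a graph $y=s(z)+O(s^2)$. The map $\psi_a$ moves this graph by $\xi_a[s]+O(s^{i+1})$. Now compare the graphs for $T$ and $\tilde T$ degree by degree in $s$.

- In degrees below $i$, the differences match on the overlaps. They define a global section of $E$ whose jet has no $W$-component, so they vanish.
- In degree $i$, the differences have the jumps $\xi_a[s]$ on the overlaps. By (2.2), their jets along $D$ represent $\pm c_i[\xi]$.

This proves the claim.

Every cocycle $\xi$ of $\mathfrak g_j$ is realised by taking $\psi_a$ to be the time one flow of $\xi_a$. So all of $c_j(H^1(\mathfrak g_j))$ occurs.

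Conversely, let $\tilde T$ have the same $(j-1)$-jet as $T$, and suppose that $\psi$ has order $i<j$. By the claim and Lemma 2.2, $\xi$ is a coboundary. The flows of the fields that split it are volume preserving changes of charts, trivial modulo $z_a^{m_a}$. They leave $\tilde T$ unchanged and raise the order of $\psi$. By induction we may assume that $\psi$ has order $j$.

The possible $j$-jets therefore form an affine space over $c_j(H^1(\mathfrak g_j))$, which has dimension $h_j$ by Lemma 2.2.

(b) Start from the total space of $E$, for which $T=W$. At $P_1$, reglue by the flow of a field in $\mathfrak g_2$ with $b^0=z^{-4g-1}y^1$. Such a field exists by the splitting above. The datum at the centre does not change, and the Kodaira–Spencer class in the direction $s$ becomes
$$\pm\big[z^{-4g-1}s^1(z)\,\partial_z\big].$$
By (2.1), $s^1$ is arbitrary modulo $z^{4g+1}$. These classes span $H^1(K^{-1})$, because $H^1\big(K^{-1}((4g+1)P_1)\big)=0$. ∎

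### 4.3 Application to systems of heavenly type

In low genus the reduced system can be written explicitly. Take $r=2$ and all $m_a=1$, so that $w_a=(x_a,\partial F/\partial x_a)$ for a function $F(x_1,\dots,x_k)$.

In genus zero put $\Phi(p)=1/p$. In genus one let $\vartheta$ be the odd theta function of $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, take $e$ with $2e\notin\mathbb Z+\tau\mathbb Z$, and put
$$\Phi(p)=\frac{\vartheta'(0)\,\vartheta(p+e)}{\vartheta(p)\,\vartheta(e)} .$$
Consider the equations
$$\frac{\partial^2F}{\partial x_a\partial x_b}=u_av_b\,\Phi(p_a-p_b)+u_bv_a\,\Phi(p_b-p_a),\qquad a\ne b. \tag{4.3}$$
Here $u_a,v_a$, the distinct points $p_a$, and in genus one also $e$ and $\tau$, are unspecified functions of $x$. In genus zero with *constant* $p_a$, the Plücker relations for $u_av_b-u_bv_a$ give the general heavenly equation [13].

**Proposition 4.1.** *Let $k\ge8$ in genus zero, or $k\ge17$ in genus one. Suppose that the ratios $(u_a:v_a)$ are generic at the initial point. Then (4.3) is a reduced system, and every solution comes from a twistor space. The general solution depends on $2k-4$, respectively $2k$, functions of three variables, in the sense of Theorem 4.2.*

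*Proof.* For $c\in\mathbb C^k$ put
$$s_1=\sum_bc_bv_b\,\Phi(p-p_b),\qquad s_2=-\sum_bc_bu_b\,\Phi(p_b-p).$$
The pair $(s_1,s_2)$ is a meromorphic section of a bundle $E_0$ with determinant $K$. This bundle is $\mathcal O(-1)^2$ in genus zero. In genus one it is the sum of a line bundle of degree zero and its inverse, which are not isomorphic. Both types are preserved by small deformations with determinant $K$.

Let $E\supset E_0$ be the bundle of sections with simple poles at the $p_a$ and residues proportional to $(v_a,u_a)$. The pairs $(s_1,s_2)$ are exactly its global sections. As coordinates on the fibre at $p_a$ take
$$c_a\qquad\text{and}\qquad(u_as_1-v_as_2)(p_a)+\gamma_ac_a,$$
with $\gamma_a$ arbitrary. Together with the pairing $-\det(s,\tilde s)\,dp$, this defines a spectral datum. Its space $W$ is the graph of a symmetric matrix. The off-diagonal entries are the right sides of (4.3), and the diagonal is arbitrary.

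It remains to check positivity. The slope of $E$ exceeds $6g+2$. A line bundle quotient of degree $d\le6g+2$ gives, for some $i\ge0$, a surjection from $E_0$ onto a line bundle of degree $d-i$. Its kernel is the line $(v_a:u_a)$ at $k-i$ of the points.

Such surjections depend on at most $2(d-i)+3$ parameters in genus zero. In genus one we have $i\le d$, and they depend on at most $\max(2(d-i),1)$ parameters. In both cases this is less than $k-i$, so no such quotient exists for generic ratios. Theorems 3.1, 4.1 and 4.2 now apply. ∎

**Example.** Let $C\subset\mathbb P^n$ be a smooth curve of degree greater than $6g+2$, transversal to the coordinate hyperplanes and avoiding their pairwise intersections. Use the form $d\log X_1\wedge\dots\wedge d\log X_n$. The normal bundle is a quotient of $\mathcal O(1)^{n+1}$, so this twistor space is positive. As $C$ moves, the logarithms of the coordinates of its intersection points with the hyperplanes, taken with suitable signs, sweep out a solution of (3.3). This gives solutions in every genus and for every order $n\ge3$.

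## 5 Conclusion

We have extended the equivalence between volume preserving Lax equations and an exterior equation to moving spectral curves of any genus. We have then shown that both follow from a finite, pointwise condition on first derivatives. Every regular solution of the hierarchy is obtained from this finite system, whose solutions correspond bijectively to positive twistor spaces.

Our results are local in the times and assume holomorphic data on smooth curves. We do not claim that the bound $6g+2$ is optimal. The sharp bound, the case of singular spectral curves, and explicit polynomial equations for the subspaces $W(\delta)$ in higher genus are left open.
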